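# A short proof of the Strichartz estimates for free transport on the torus, in the full range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Germain and Latocca proved global space-time estimates for the density of solutions of the free Liouville equation on $\mathbb T^d$. We give a short proof that treats all dimensions at once. It uses Plancherel's theorem, Sobolev's inequality, one application of the Riesz–Thorin theorem, and Hölder's inequality. It also gives the endpoint estimates that they conjectured, and so determines all admissible exponents.

## 1. Introduction

Give $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ the normalized Lebesgue measure. The solution of the free Liouville equation with initial datum $f(x,v)$ is $f(x-tv,v)$, and its density is

$$\rho f(t,x)=\int_{\mathbb R^d}f(x-tv,v)\,dv .$$

Write $\langle f\rangle(v)=\int_{\mathbb T^d} f(x,v)\,dx$, and say that $f$ has *mean zero* if $\langle f\rangle=0$. We ask for which $p,a,b\in[1,\infty]$ and $\gamma\in\mathbb R$ one has

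$$\|\rho f\|_{L^p(\mathbb R\times\mathbb T^d)}\lesssim \big\||v|^\gamma f\big\|_{L^a_vL^b_x}\qquad\text{for all $f$ of mean zero.}\tag{1}$$

### Previous results

The question is due to Germain and Latocca [GL]. To my knowledge, their paper contains the best previous results and the only previous proofs. They found the scaling conditions

$$\gamma=\frac d{a'}-\frac1p,\qquad b\ge\frac{dp}{d+1},\tag{2}$$

and obtained two main theorems.

- **[GL, Theorem 1.1].** For $d=1$ and $\gamma=0$, (1) holds if $p>2$, $a=p'$ and $b\ge p/2$. These conditions are also stated to be necessary.
- **[GL, Theorem 1.2].** For $d\ge2$, (2) and $p'<a\le p$ are stated to be necessary. Assuming (2) and $2<p<\infty$, estimate (1) holds if
$$p'<a<\min\Big\{2,\frac{dp}{dp-d-1}\Big\},\qquad\text{or if}\qquad p'<a<p\ \text{ and }\ b>\frac{dp}{d+1}.$$

They conjectured that the scale-invariant exponent $b=dp/(d+1)$ is admissible throughout the necessary range [GL, Figure 1].

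### The result

**Theorem.** *Let $d\ge1$. Estimate (1) holds if and only if (2) holds together with one of the following:*

- **(A)** $p'<a\le p<\infty$;
- **(B)** $d=1$, $2\le p<\infty$, $a=p'$ and $b>1$;
- **(C)** $p=\infty$ and $a=1$.

This contains every estimate in the two theorems above. Case (A) also proves the conjecture, including the edge $a=p$.

The Theorem recovers the necessity statements of [GL] as well, with two corrections at the boundary.

- For $d=1$, (1) does hold when $p=a=2$, $\gamma=0$ and $b>1$. The counterexample in [GL] excludes only $b=1$.
- For $d\ge 2$, the trivial case (C), which [GL] itself uses, is an exception to the condition $p'<a$.

### What is simpler

The proof in [GL] has three parts.

1. For $d=1$, an $L^4$ bound is proved with O'Neil's inequalities in Lorentz spaces. It is then interpolated with an $L^\infty$ bound and with a Sobolev-space-valued $L^2$ bound.
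2. For $d\ge2$, a weighted Fourier inequality is derived from the Lorentz-space Hausdorff–Young inequality. It is combined with Sobolev's inequality and complex interpolation of weighted vector-valued spaces.
3. Larger values of $a$ are reached, with a loss in $b$, by real interpolation of weighted vector-valued Lorentz spaces.

Here one unweighted lemma and one summation replace all three parts. The idea is to estimate $\rho f$ in $L^q_tL^r_x$, allowing $q\ne r$, for data with bounded velocities. The case $q=r$ is already the one-dimensional theorem. Moving $q$ slightly to either side of $p$ shows that different dyadic ranges of $|v|$ interact weakly, and this gives (A). We need no Lorentz spaces, no real interpolation, and no interpolation of weights, Sobolev spaces or subspaces. All the estimates are proved in Section 3, and no result of [GL] is used.

**Credit.** The Plancherel computation (3) is the classical $L^2$ velocity averaging argument; compare [GLPS] and, for $d=1$, [GL, Lemma 3.3]. Sobolev's inequality is also applied on both sides of an estimate in [GL, Proposition 4.2]. Perturbing exponents to gain decay between dyadic scales is a familiar device for Strichartz estimates; see Keel and Tao [KT]. In Section 4, the doubling argument is modelled on Hörmander's [H], and the other examples are streamlined versions of those in [GL].

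## 2. Conventions and two standard facts

A *test function* is a bounded measurable complex-valued $f$ of mean zero that vanishes for $v$ outside a compact subset of $\mathbb R^d\setminus\{0\}$. All our counterexamples are test functions.

When $a,b<\infty$, it suffices to prove (1) for test functions. Indeed, let $f$ have mean zero and finite weighted norm, and let $g_n$ be $f$ cut off to $\{|f|\le n,\ 1/n\le|v|\le n\}$. The test functions $g_n-\langle g_n\rangle$ converge to $f$ in that norm, so $\rho$ extends by continuity. If $f\in L^1_{x,v}$, they also converge in $L^1_{x,v}$, so the extension agrees with the integral formula.

For $u$ of mean zero on $\mathbb T^d$, put $\|u\|_{\dot H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat u(k)|^2$. We use two standard results.

**Sobolev's inequality** (see [BO]). If $0<s<d/2$ and $\frac1m=\frac12-\frac sd$, then for $u$ of mean zero,
$$\|u\|_{L^m}\lesssim\|u\|_{\dot H^s}\qquad\text{and, dually,}\qquad\|u\|_{\dot H^{-s}}\lesssim\|u\|_{L^{m'}}.$$

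**The Riesz–Thorin theorem for mixed norms** [BP]. Suppose a linear operator maps $L^{a_j}L^{b_j}$ to $L^{q_j}L^{r_j}$ with norm at most $M_j$ for $j=0,1$, where all exponents lie in $[1,\infty]$. Then for $0<\theta<1$ it maps $L^aL^b$ to $L^qL^r$ with norm at most $M_0^{\theta}M_1^{1-\theta}$. Here $\frac1a=\frac\theta{a_0}+\frac{1-\theta}{a_1}$, and likewise for $b,q,r$.

## 3. Proof of the estimates

**Lemma.** *Suppose that*
$$2<q<\infty,\qquad a\ge q',\qquad \frac1q<\frac1b<\frac1{q'}+\frac1{dq},\qquad \frac1r=\frac1b-\frac1{dq}.$$
*If $f$ is bounded, has mean zero, and vanishes for $|v|>V$, then*
$$\|\rho f\|_{L^q_tL^r_x}\lesssim V^{\frac d{a'}-\frac1q}\,\|f\|_{L^a_vL^b_x},$$
*with a constant independent of $V$.*

*Proof.* The Fourier coefficients of $\rho f$ in $x$ are
$$\widehat{\rho f}(t,k)=\int e^{-itk\cdot v}\hat f(k,v)\,dv,$$
and they vanish for $k=0$. For $k\ne0$, write $v=y\frac k{|k|}+w$ with $w\perp k$. Plancherel's theorem in $y$ and the Cauchy–Schwarz inequality in $w$ give

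$$\int_{\mathbb R}|\widehat{\rho f}(t,k)|^2dt=\frac{2\pi}{|k|}\int_{\mathbb R}\Big|\int_{k^\perp}\hat f\big(k,y\tfrac k{|k|}+w\big)\,dw\Big|^2dy\le\frac{2\pi(2V)^{d-1}}{|k|}\int|\hat f(k,v)|^2dv.\tag{3}$$

For $d=1$ there is no integral in $w$, and equality holds.

Let $0<\sigma<1$. Multiplying (3) by $|k|^{1-\sigma}$ and summing, we get
$$\|\rho f\|_{L^2_t\dot H_x^{(1-\sigma)/2}}\lesssim V^{\frac{d-1}2}\|f\|_{L^2_v\dot H_x^{-\sigma/2}}.$$
Sobolev's inequality, applied on both sides, gives

$$\|\rho f\|_{L^2_tL^{r_0}_x}\lesssim V^{\frac{d-1}2}\|f\|_{L^2_vL^{b_0}_x},\qquad \frac1{b_0}=\frac12+\frac\sigma{2d},\qquad\frac1{r_0}=\frac1{b_0}-\frac1{2d}.\tag{4}$$

On the other hand, Minkowski's inequality gives

$$\|\rho f\|_{L^\infty_tL^{1/\sigma}_x}\le\|f\|_{L^1_vL^{1/\sigma}_x}.\tag{5}$$

Up to a factor $2$, the operator $g\mapsto\rho(g-\langle g\rangle)$ obeys (4) and (5) for functions $g$ on $\mathbb T^d\times\{|v|\le V\}$ with no condition on their mean. By the hypothesis on $b$, we can choose $\sigma\in(0,1)$ so that
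$$\frac1b=\frac1q+\sigma\Big(1-\frac2q+\frac1{dq}\Big)=\frac2q\cdot\frac1{b_0}+\Big(1-\frac2q\Big)\sigma .$$
Then also $\frac1r=\frac2q\cdot\frac1{r_0}+(1-\frac2q)\sigma$. The Riesz–Thorin theorem with $\theta=2/q$, followed by Hölder's inequality in $v$, yields
$$\|\rho f\|_{L^q_tL^r_x}\lesssim V^{\frac{d-1}q}\|f\|_{L^{q'}_vL^b_x}\lesssim V^{\frac{d-1}q+\frac d{a'}-\frac dq}\|f\|_{L^a_vL^b_x}.\qquad\blacksquare$$

We now prove that the conditions in the Theorem are sufficient. Since $L^b_x$ norms increase with $b$, an estimate for one $b$ implies the estimate for all larger $b$.

Case (C) is the triangle inequality. Case (B) with $p=2$ follows from (4) with $d=1$, because $r_0>2$ and $b_0\to1$ as $\sigma\to1$.

In all remaining cases $2<p<\infty$, and we may take $b=dp/(d+1)$, that is,
$$\frac1b=\frac1p+\frac1{dp}.$$
Since $\frac1p<\frac1{p'}$, the Lemma applies with $q=r=p$.

**Case (B).** The power of $V$ in the Lemma is zero, so the Lemma is exactly (1).

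**Case (A).** Let $f$ be a test function. For $j\in\mathbb Z$ put
$$f_j=f\,\mathbf 1_{\{2^{j-1}<|v|\le2^j\}},\qquad\rho_j=\rho f_j,\qquad c_j=\big\||v|^\gamma f_j\big\|_{L^a_vL^b_x}.$$
Only finitely many of these are nonzero.

Because $a>p'$, all the inequalities assumed in the Lemma are strict at $q=p$. So for a small fixed $\varepsilon>0$ the Lemma also applies, with the same $a$ and $b$, to
$$\frac1{q_\pm}=\frac1p\pm\varepsilon,\qquad\frac1{r_\pm}=\frac1p\mp\frac\varepsilon d .$$
It gives
$$\|\rho_j\|_{L^{q_\pm}_tL^{r_\pm}_x}\lesssim 2^{j(\gamma\mp\varepsilon)}\|f_j\|_{L^a_vL^b_x}\lesssim2^{\mp\varepsilon j}c_j.$$
For $j\ge l$, Hölder's inequality therefore gives

$$\|\rho_j\rho_l\|_{L^{p/2}_{t,x}}\le\|\rho_j\|_{L^{q_+}_tL^{r_+}_x}\|\rho_l\|_{L^{q_-}_tL^{r_-}_x}\lesssim2^{-\varepsilon|j-l|}c_jc_l.\tag{6}$$

By symmetry, the final bound holds for all $j,l$.

Put $\eta=\varepsilon p/4$. At a given point $(t,x)$, choose $l$ for which $|\rho_l|$ is largest. By Hölder's inequality for sums,
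$$|\rho f|^p\lesssim\sum_j2^{\eta|j-l|}|\rho_j|^p\le\sum_j2^{\eta|j-l|}|\rho_j\rho_l|^{p/2}.$$
Bound the right side by its sum over all $l$, integrate, and use (6). This gives
$$\|\rho f\|_{L^p}^p\lesssim\sum_{j,l}2^{-\eta|j-l|}(c_jc_l)^{p/2}\lesssim\sum_jc_j^p\le\Big(\sum_jc_j^a\Big)^{p/a}=\big\||v|^\gamma f\big\|_{L^a_vL^b_x}^p .$$
The second step uses $2(c_jc_l)^{p/2}\le c_j^p+c_l^p$, and the third uses $a\le p$. This proves (1). $\blacksquare$

## 4. Necessity

Write $N(f)=\||v|^\gamma f\|_{L^a_vL^b_x}$. Assume that (1) holds for test functions, with best constant $C$.

**Step 1: $b\ge dp/(d+1)$.** Let $\varphi\in C_c(\mathbb R^d)$ have integral zero and equal $1$ on $\{|x|\le3\}$. For large $\lambda$, take
$$f=\varphi(\lambda x)\mathbf 1_{\{1\le|v|\le2\}},\qquad x\in[-\pi,\pi)^d.$$
For $|t|,|x|\le1/\lambda$, the density $\rho f$ equals a fixed positive constant. Hence $C>0$ and $\lambda^{-(d+1)/p}\lesssim\lambda^{-d/b}$. Let $\lambda\to\infty$.

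**Step 2: $\gamma=d/a'-1/p$.** For $\mu>0$ put $f^\mu(x,v)=\mu^{d-1/p}f(x,\mu v)$. Then
$$\rho f^\mu(t,x)=\mu^{-1/p}\rho f(t/\mu,x),\qquad N(f^\mu)=\mu^{\frac d{a'}-\frac1p-\gamma}N(f).$$
Since $\|\rho f^\mu\|_p$ does not depend on $\mu$, the last exponent must vanish.

**Step 3: $a\le p$.** We may assume $p<\infty$. For large $\mu$, a test function $f$ and its dilate $f^\mu$ have disjoint velocity supports, so $N(f+f^\mu)=2^{1/a}N(f)$. Also, for every $u\in L^p(\mathbb R\times\mathbb T^d)$,
$$\|u(t,x)+\mu^{-1/p}u(t/\mu,x)\|_p\to2^{1/p}\|u\|_p\qquad(\mu\to\infty).$$
This is clear when $u$ has compact support in $\{t\ne0\}$, and such $u$ are dense. Thus $2^{1/p}\|\rho f\|_p\le2^{1/a}C\,N(f)$ for every test function $f$. Since $C$ is the best constant, $a\le p$.

**Step 4: slabs.** Take a test function $f=e^{ix_1}h(v)$, where $h\ge0$ is supported in $S_c=\{|v_1-c|\le1\}$ for some $c\in\mathbb R$. For $|t|\le1$,
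$$|\rho f(t,x)|=\Big|\int e^{-it(v_1-c)}h(v)\,dv\Big|\ge\frac12\int h.$$
So $\int h\lesssim\||v|^\gamma h\|_a$, uniformly in $c$. By duality,
$$\sup_c\big\||v|^{-\gamma}\big\|_{L^{a'}(S_c)}<\infty.$$

If $a=1$, this says that $|v|^{1/p}$ is bounded. So $p=\infty$, and we are in case (C).

If $a>1$, it says that $\sup_c\int_{S_c}|v|^{-d+a'/p}\,dv<\infty$. This has three consequences.

- Convergence at $v=0$ forces $p<\infty$.
- If $d\ge2$, convergence at infinity forces $a'/p<1$, that is, $a>p'$.
- If $d=1$, letting $c\to\infty$ forces $a'/p\le1$, that is, $a\ge p'$.

By Step 3, either (A) holds, or $d=1$, $a=p'$ and $2\le p<\infty$.

**Step 5: $b>1$ in the last case.** If $b=1$, then (2) forces $p=a=2$ and $\gamma=0$. Take $f=(P_\tau(x)-1)\mathbf 1_{[1,2]}(v)$, where $P_\tau(x)=\sum_k\tau^{|k|}e^{ikx}$ is the Poisson kernel. Then $N(f)\le2$, while the equality in (3) gives
$$\|\rho f\|_2^2=2\pi\sum_{k\ne0}\frac{\tau^{2|k|}}{|k|}\to\infty\qquad(\tau\uparrow1).$$
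This is a contradiction, so (B) holds. The Theorem is proved. $\blacksquare$

## 5. The Kakeya estimate on the cylinder

The application in [GL, Theorem 1.4] also follows directly from the Lemma.

**Corollary** (Germain–Latocca). *Let $0<\delta\le\min(1,R)$, and let the velocities $v_n$ be $\delta/R$-separated with $|v_n|\lesssim1$. Let $F=\sum_n\mathbf 1_{T_n}$, where*
$$T_n=\{(t,x)\in\mathbb R\times\mathbb T^d:\ |t-t_n|\le R/2,\ \operatorname{dist}(x,x_n+(t-t_n)v_n)\le\delta\}.$$
*Then for $p>2$,*
$$\|F\|_p\lesssim R^{d+\frac1p}+R^d\delta^{\frac{d+1}p-d},$$
*and this bound is sharp.*

*Proof.* There are $O((R/\delta)^d)$ tubes. This settles $p=\infty$ and shows that $\|F\|_1\lesssim R^{d+1}$.

Let $p<\infty$. The balls $B_n=\{|v-v_n|<\delta/(2R)\}$ are disjoint. Put $f(x,v)=|B_n|^{-1}$ if $v\in B_n$ and $\operatorname{dist}(x+t_nv,x_n)\le2\delta$, and put $f=0$ elsewhere. Then
$$F\le\rho f=M+u,\qquad\text{where}\quad M=\iint f\lesssim R^d,\quad u=\rho(f-\langle f\rangle).$$
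The Lemma with $q=r=p$, $a=\infty$ and $b=dp/(d+1)$ gives $\|u\|_p\lesssim(R/\delta)^d\delta^{(d+1)/p}$. Wherever $F>2M$, we have $F\le2|u|$. Hence
$$\|F\|_p^p\le(2M)^{p-1}\|F\|_1+2^p\|u\|_p^p,$$
which gives the bound.

For sharpness, take $\sim(R/\delta)^d$ tubes with $(t_n,x_n)=(0,0)$. Then $F\gtrsim(R/\delta)^d$ on a set of measure $\gtrsim\delta^{d+1}$, which gives the second term. Also $\|F\|_1\sim R^{d+1}$, and $F$ is supported in a set of measure at most $R$. Hölder's inequality then gives the first term. $\blacksquare$

## References

[BO] Á. Bényi and T. Oh, *The Sobolev inequality on the torus revisited*, Publ. Math. Debrecen 83 (2013), 359–374.

[BP] A. Benedek and R. Panzone, *The space $L^p$, with mixed norm*, Duke Math. J. 28 (1961), 301–324.

[GL] P. Germain and M. Latocca, *Strichartz estimates for the Liouville equation on Euclidean tori and applications to Kakeya*, arXiv:2606.29993 (2026).

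[GLPS] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988), 110–125.

[H] L. Hörmander, *Estimates for translation invariant operators in $L^p$ spaces*, Acta Math. 104 (1960), 93–140.

[KT] M. Keel and T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.
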